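# EXACT OPTIMAL SIGNAL CONTROL OF A STREET CANYON

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

The control of a bidirectional street with two signalized junctions, treated numerically by Duras, is solved analytically. The functionals are long-run averages, and the approach and exit roads are counted in them. The travel time functional is evaluated in closed form for arbitrary cycle times, green times and offset, with platoon dispersion treated exactly. The emission and concentration functionals follow for affine emission laws and passive pollutants.

A common cycle time is proved to be optimal. For two streams, no aperiodic or adaptive plan does better, provided that cycle times vary by at most a factor of two. In heavy two-way traffic the optimal offset is explicit, and the optimal cycle time is one of at most four values. Newell's conjecture that the lighter direction should be favoured is decided in this model: it holds on long links and can fail on short ones.

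## 2 Description of the model

The vehicular model and the vector of control are those of Duras [1, 2], who formulated six optimal control problems and computed solutions for selected scenarios.

The closest analytical work is that of Newell [3]. For heavy one-way flow he showed that the last car of a platoon should just pass. For two-way flow he considered it "very likely" that the best synchronization is the one which is optimal for the lower flow. Saturated two-way flow is reduced to pairs of signals in [4]. Signal coordination without platoon dispersion is studied in [5, 6], and the benefit of cycles matched to the round trip time is described in [7].

For the kinematic wave model there are results on the capacity of several lights [8], on ring roads [9], and on existence and optimality conditions at one junction [10]. Emission-aware timings are computed numerically in [11]. To my knowledge, none of these gives the evaluation in Theorem 1, the global optimum in Theorems 2 and 3, or the criterion in Theorem 4.

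**Vehicles.** Two lights stand at distance $a$. There are finitely many streams $s$, one for each lane and vehicular class. As in [2], each stream obeys its own continuity equation with the Greenshields law [12]. The index $s$ is omitted when one stream is discussed.

A stream has free speed $v$, jam density $k_{\rm jam}$, capacity $Q=vk_{\rm jam}/4$ and constant demand $yQ$, where $0<y<1$. Put
$$c=\sqrt{1-y},\qquad \tau=a/v .$$
Let $x$ be the distance along the direction of travel divided by $v$, so that the lights stand at $x=0$ and $x=\tau$. The scaled density $\rho=4k/k_{\rm jam}$ satisfies
$$\rho_t+f(\rho)_x=0,\qquad f(\rho)=\rho-\rho^2/4,\qquad \rho(0,x)=\bar\rho=2(1-c).$$
The flux through a red light is zero. Note that $f(\bar\rho)=y$ and $f'(\bar\rho)=c$.

Define
$$M(t,x)=\int_{-\infty}^x(\rho-\bar\rho)\,dx',\qquad\text{so that}\qquad M_t=y-f(\rho).$$
Then $QM$ is the number of additional vehicles which the lights hold upstream of $x$.

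The solution is defined by the variational formula of kinematic wave theory [13]. Its agreement with the viscosity and entropy solutions at a light is established in [14, 15]; see also [10, Section 2]. The formula states that the scaled vehicle count $yt-\bar\rho x-M$ is the infimum of
$$-\bar\rho\,\xi(0)+\int_0^t(1-\dot\xi)^2\,dt'-{\rm Red}(\xi).$$
The infimum runs over paths with $|\dot\xi|\le1$ and $\xi(t)=x$, and ${\rm Red}(\xi)$ is the time which the path spends at a red light. Since $(1-\dot\xi)^2-y+\bar\rho\dot\xi=(\dot\xi-c)^2$, this reads
$$M(t,x)=\sup_\xi\Big\{{\rm Red}(\xi)-\int_0^t(\dot\xi-c)^2dt'\Big\}.\tag{1}$$

The expression in braces is called the *gain* of the path, and the integral its *cost*. Standing at a red light gains $y$ per unit time. Motion at speed $c$ costs nothing, so $M\ge0$. Since $(\dot\xi-c)^2\ge-4c\dot\xi$, moving backwards by a distance $d$ costs at least $4cd$.

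**Emissions.** A vehicle emits at the rate $\alpha+\beta\cdot\text{speed}$, with $\alpha>0$. This is the form of the urban fuel consumption law of [16]. Other laws are bounded in Section 3.

**Pollutants.** Pollutants are passive. A fraction $\chi(t)$ of a release remains in the street air after time $t$. This fraction may depend on the stream, but not on the position along the street or on the time of release. The residence time $\vartheta=\int_0^\infty\chi\,dt$ is positive and finite. This assumption replaces the compressible mixture equations of [1], which are not solved here.

## 3 Optimization problems

**Plans.** A *fixed-time plan* is a vector $u=(g_1,C_1,g_2,C_2,F)$ of green times, cycle times and offset. Its reds have lengths $r_i=C_i-g_i$ and start at the times $C_1\mathbb Z$ and $F+C_2\mathbb Z$. It is admissible if
$$C_{\min}\le C_i\le C_{\max},\qquad r_i\ge R_i(C_i),\qquad R_i(C)=l_i+\eta_iC .$$
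The constants $l_i>0$ and $\eta_i\ge0$ reserve time for the cross streets. The constraint in [2] has $\eta_i=0$.

A *variable plan* is an arbitrary two-sided sequence of reds at each light. Its cycles are the intervals between consecutive red starts. It is admissible if there are numbers $\bar C_i\le C_{\max}$ such that the cycles of light $i$ lie in $[C_{\min},\bar C_i]$ and its reds last at least $R_i(\bar C_i)$. In this case $r_i$ denotes the infimum of the red lengths. Any actuated or adaptive controller which respects these bounds produces such a plan.

For every stream and every $C\in[C_{\min},C_{\max}]$ the following is assumed.

**A1.** $yC\le C-R_i(C)$ for $i=1,2$. The longest permitted green serves the demand.

**A2.** $y\,(R_1(C)+R_2(C))\le4c\tau$. The arrivals during two shortest reds number at most $c\,k_{\rm jam}a$.

**Functionals.** Vehicles are counted up to a distance $L$ beyond the second light which they meet, that is, up to $x_L=\tau+L/v$. For weights $w_s>0$ and $\mu_i\ge0$, put
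$$J_L(u)=\liminf_{S\to\infty}\frac1S\int_0^S\sum_s w_sM_s(t,x_L)\,dt+\mu_1r_1+\mu_2r_2,\qquad J(u)=\liminf_{L\to\infty}J_L(u).\tag{2}$$
With $\mu_i=0$, three choices of weights give the excess, over a street without lights, of the following quantities.

**F1.** Total travel time per unit time: $w_s=Q_s$.

**F2.** Emission per unit time: $w_s=\alpha_sQ_s$.

**F3.** Mass of pollutant in the street air due to this emission: $w_s=\alpha_s\vartheta_sQ_s$.

The substitute canyons of [2, Eqs. (8.5)–(8.7)] add terms proportional to the red times. Taking $\mu_i>0$ therefore gives the other three functionals **F4–F6**. Unlike (2), the functionals of [2] integrate over the canyon alone and over a finite time.

F1 follows from the meaning of $M$. For emissions and concentrations, plans with unbounded $M$ are excluded. If $M\le\bar M$, the cost of backward motion gives $M=0$ for $x<-\bar M/(4c)$. Hence
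$$\int_0^S\!\!\int_{-\infty}^{x_L}(f(\rho)-y)\,dx\,dt=-\int_{-\infty}^{x_L}M(S,x)\,dx=O(1).\tag{3}$$
The term $\beta\cdot\text{speed}$ thus contributes nothing to the average excess, which proves F2. The pollutant mass is the convolution of $\chi$ with a bounded emission rate. Its time average is $\vartheta$ times the average of that rate, which proves F3.

For a general emission density $\varphi(\rho)$, suppose that
$$\theta^-(\rho-\bar\rho)^2\le\varphi(\rho)-\varphi(\bar\rho)-\varphi'(\bar\rho)(\rho-\bar\rho)\le\theta^+(\rho-\bar\rho)^2 .$$
We have $(\rho-\bar\rho)^2=4c(\rho-\bar\rho)-4(f(\rho)-y)$. By (3), the emission functional then lies between the functionals (2) with weights $w^\pm=\varphi'(\bar\rho)+4c\theta^\pm$. If all $w_s^->0$, the optimum for the weights $w^-$ is optimal for $\varphi$ within the factor $\max_s w_s^+/w_s^-$.

## 4 Evaluation of the functionals

Define
$$K(T)=\begin{cases}(\tau-cT)^2/T,&T\ge\tau,\\ 2(1-c)\tau-yT,&T\le\tau.\end{cases}$$
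This function is convex and $C^1$, and $-y\le K'<c^2$. It vanishes only at $T=\tau/c$ and tends to infinity in both directions. By Jensen's inequality, for $T\ge\tau$ it is the least cost of going from $0$ to $\tau$ in time $T$.

**Theorem 1.** *Let a fixed-time plan satisfy $yC_i\le g_i$ and $y(r_1+r_2)\le4c\tau$ for a given stream. Put $\mathcal T=F-r_1+C_1\mathbb Z+C_2\mathbb Z$ if the stream meets light 1 first, and $\mathcal T=-F-r_2+C_1\mathbb Z+C_2\mathbb Z$ otherwise. Let*
$$G=\max\Big\{yr_1,\ yr_2,\ y(r_1+r_2)-\inf_{T\in\mathcal T}K(T)\Big\}.\tag{4}$$
*Then $M\le G$ everywhere, and $\lim_{L\to\infty}\liminf_{t\to\infty}M(t,x_L)=G$. If the hypotheses hold for all streams, then*
$$J(u)=\sum_sw_sG_s+\mu_1r_1+\mu_2r_2 .$$

The delay per vehicle is thus $G/y$. The mechanism is the classical flattening of periodic waves [17]: far downstream, every vehicle inherits the largest delay created at the lights.

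**Lemma.** *Let the stream meet light 1 first. The plan is arbitrary.*

*(a) Suppose that light $i$ is red on $[b_i,b_i+r_i]$ for $i=1,2$. Then some path, lying in the time span of these two intervals and ending at a light, has gain at least*
$$\max\{yr_1,\ yr_2,\ y(r_1+r_2)-K(b_2-b_1-r_1)\}.$$

*(b) Suppose that a path within $[t,t+W]$, $t\ge0$, ends at a light and has gain $\Gamma$. Then*
$$M(t+W+x_L/c,\ x_L)\ge\Gamma-c^3v\,(W+\tau/c)^2/L .$$

*Proof.* (a) Standing through one red gains $yr_i$. For the third term, put $T=b_2-b_1-r_1$.

- If $T\ge\tau$, stand through the first red, travel uniformly, and stand through the second red.
- If $\tau-r_2\le T<\tau$, travel at speed 1 and stand through the remainder of the second red. The gain is at least $yr_1-K(\tau)+y(r_2-\tau+T)=y(r_1+r_2)-K(T)$.
- If $T<\tau-r_2$, then $K(T)>yr_2$, and the third term is smaller than the first.

(b) Extend the path at speed $c$ backwards to time $0$ and forwards to $x=\tau$. This costs nothing. Then go straight to the stated point. With $\ell=L/v$, this last leg lasts $\ell/c+\delta$, where $0\le\delta\le W+\tau/c$. Its cost is $c^2\delta^2/(\ell/c+\delta)\le c^3\delta^2/\ell$. ∎

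*Proof of Theorem 1.* By symmetry, let the stream meet light 1 first.

*Upper bound.* Consider the times at which a given path is at a light during a closed red interval. Times belonging to different lights are at least $\tau$ apart. They therefore form finitely many maximal runs, called *visits*, which alternate between the lights. No red time is collected outside the visits.

Let a visit to light $i$ span $[t',t'']$. It begins in a red which starts at some time $b$, and finishes in a red which ends at some time $e$. Since $\xi(t')=\xi(t'')$, its cost is at least $c^2(t''-t')$. Its gain is therefore at most $y$ times the red time in $[t',t'']$, minus $c^2$ times the green time. The hypothesis $yC_i\le g_i$ is equivalent to $yr_i\le c^2g_i$, so complete cycles contribute nothing positive. Hence
$$\text{gain of the visit}\ \le\ yr_i-y(t'-b)-y(e-t'').\tag{5}$$

Every passage from light 2 back to light 1 costs at least $4c\tau\ge y(r_1+r_2)$. Before the next such passage there are at most two visits, and by (5) this cost cancels their gain. Only the visits before the first backward passage remain.

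If there is at most one such visit, the gain is at most $\max_i yr_i$. Otherwise a visit to light 1, finishing at $t''$ in a red with end $e$, is followed by a visit to light 2, beginning at $t'$ in a red with start $b$. The gain is then at most
$$y(r_1+r_2)-y(e-t'')-y(t'-b)-K(t'-t'')\le y(r_1+r_2)-K(b-e),$$
because $K'\ge-y$. Since $b-e\in\mathcal T$, formula (1) gives $M\le G$.

*Lower bound.* Fix $T\in\mathcal T$ and $\varepsilon>0$. Every time window of some fixed length $W$ contains a pair of reds with $|b_2-b_1-r_1-T|<\varepsilon$. This follows from periodicity if $C_1/C_2$ is rational, and from the minimality of irrational rotations otherwise. Since $|K'|\le1$, the Lemma gives, for all large $t$,
$$M(t,x_L)\ge\max\{yr_1,\ yr_2,\ y(r_1+r_2)-K(T)\}-\varepsilon-O(1/L).$$
Let $L\to\infty$, then let $\varepsilon\to0$ and optimize over $T$. ∎

## 5 Optimal solutions

Let $u(C,F)$ be the plan with common cycle $C$, offset $F$ and shortest reds $r_i=R_i(C)$. By A1 and A2, Theorem 1 applies to it. The function $\Psi(C,F)=J(u(C,F))$ is continuous and has period $C$ in $F$. It attains its minimum $J^*$ at some plan $u^*=u(C^*,F^*)$.

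### 5.1 Optimality among all plans

**Theorem 2.** *There is a constant $B$, depending only on the data, such that for all $L>0$*
$$J_L(u^*)\le J^*\le J_L(u)+B/L$$
*in each of the following cases:*

*(i) $u$ is any admissible fixed-time plan;*

*(ii) $u$ is any admissible variable plan, there are two streams, and $C_{\max}\le2C_{\min}$.*

*In particular, $u^*$ minimizes $J$ over these plans.*

Identical lanes count as one stream, with their weights added. The competing plan $u$ may be oversaturated and may block the link.

*Proof.* The first inequality follows from $M\le G$. The second is proved by comparing $u$, in each time window, with a common-cycle plan.

*Step 1: forbidden intervals.* In case (i) put $\bar C_i=C_i$. Number the lights so that $\bar C:=\bar C_1\le\bar C_2$. Of each red of light $i$, use only the initial part of length $\hat r_i=R_i(\bar C)\le r_i$. For a difference $d=b_2-b_1$ of red starts, put
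$$\gamma_s(d)=\max\{y\hat r_1,\ y\hat r_2,\ y(\hat r_1+\hat r_2)-K(d-\hat r_1)\}.$$
For a stream which meets light 2 first, replace $K(d-\hat r_1)$ by $K(-d-\hat r_2)$. Since $K'\ge-y$, the function $\gamma_s$ is nondecreasing in $\hat r_1$ and $\hat r_2$.

Choose $A$ so that $K(d-r)\ge yC_{\max}$ for all streams whenever $|d|\ge A$ and $0\le r\le C_{\max}$. Put $W=4A+4C_{\max}$, and fix a window $[t,t+W]$ with $t\ge0$. Let $\Gamma_s(t)$ be the maximum of $\gamma_s(b_2-b_1)$ over pairs of shortened reds in this window.

By convexity of $K$, the set $I_s=\{d:\gamma_s(d)>\Gamma_s(t)\}$ is an open interval in $(-A,A)$, possibly empty. No difference of red starts from the window lies in $I_s$.

*Step 2: reduction.* Suppose that some progression $F+C\mathbb Z$, with $C_{\min}\le C\le\bar C$, misses every $I_s$. Since $R_i(C)\le\hat r_i$, formula (4) gives $G_s\le\Gamma_s(t)$ for the plan $u(C,F)$. Hence
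$$J^*\le\sum_sw_s\Gamma_s(t)+\mu_1r_1+\mu_2r_2 .$$
By the Lemma, each $\Gamma_s(t)$ exceeds a fixed time translate of $M_s(\cdot,x_L)$ by at most $c^3v(W+\tau/c)^2/L$. Averaging over $t$ proves the theorem, with $B=\sum_sw_sc_s^3v_s(W+\tau_s/c_s)^2$. It remains to find the progression.

*Step 3: case (i).* Choose a red start $z$ of light 2 within $C_{\max}/2$ of the centre of the window. Let $Z$ be the set of all differences $z-b_1$, where $b_1$ is a red start of light 1. This set misses every $I_s$, and its gaps have lengths in $[C_{\min},\bar C]$. In case (i), $Z$ is itself the required progression.

*Step 4: case (ii).* If one gap of $Z$ contains both intervals, repeat that gap periodically. This also covers empty intervals. Otherwise there are consecutive points $z_0<\dots<z_{j+1}$ of $Z$, with $j\ge1$, such that the two intervals satisfy
$$I'=(\lambda',\nu')\subset(z_0,z_1),\qquad I''=(\lambda'',\nu'')\subset(z_j,z_{j+1}).$$
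Put $m=\max\{C_{\min},|I'|,|I''|\}$, so that $m\le\bar C$.

Every gap between $z_1$ and $z_j$ has length at least $m$. If not, there are red starts $b<b'$ of light 1, both within $A$ of $z$, such that $C_{\min}\le b'-b<|I|$ for $I=I'$ or $I=I''$. Then $(b+I)\cup(b'+I)$ is an open interval of length greater than $2C_{\min}\ge C_{\max}$. It contains a red start of light 2. That start is within $2A$ of $z$, so its red lies in the window. This contradicts Step 1.

With $D=\lambda''-\nu'$ we obtain
$$D\ge(j-1)m,\qquad \nu''-\lambda'\le(j+1)\bar C,\qquad \nu''-\lambda'\le D+2m .$$
Set
$$C=\max\Big\{m,\ \frac{\nu''-\lambda'}{j+1}\Big\}\in[C_{\min},\bar C].$$
Since $(j-1)(D+2m)\le(j+1)D$, we have $(j-1)C\le D$. The intervals
$$[\nu'-C,\ \lambda']\qquad\text{and}\qquad[\nu''-(j+1)C,\ \lambda''-jC]$$
are nonempty because $C\ge m$. They intersect because $(j-1)C\le D$ and $(j+1)C\ge\nu''-\lambda'$. For $F$ in their intersection, $I'\subset(F,F+C)$ and $I''\subset(F+jC,F+(j+1)C)$. Thus $F+C\mathbb Z$ misses both intervals. ∎

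### 5.2 The offset and the cycle time

For each stream, let $U=U(C)$ be the solution of $K(U-C)=K(U)$. It is unique and exceeds $\tau$. Solving the equation gives
$$U=\begin{cases}\frac14\big(\sqrt{yC}+\sqrt{yC+4\tau}\,\big)^2,& c^2C\ge y\tau\quad\text{(short link)},\\[4pt] \frac12\big(C+\sqrt{C^2+4\tau^2/c^2}\,\big),& c^2C\le y\tau\quad\text{(long link)}.\end{cases}\tag{6}$$
The two cases correspond to $U-C\le\tau$ and $U-C\ge\tau$. Put
$$\kappa(C)=K(U),\qquad \Delta(\sigma)=\kappa-K(U-C+\sigma)\quad(0\le\sigma\le C).$$
The function $\Delta$ is concave, vanishes at both ends and is positive between them.

For the plan $u(C,F)$, define the *mismatch* $\sigma_s\in[0,C)$ of a stream modulo $C$:
$$\sigma_s\equiv F-R_1-U_s\ \text{ if it meets light 1 first},\qquad \sigma_s\equiv-F-R_2-U_s\ \text{ otherwise}.$$
Since $\{K\le\kappa\}=[U-C,U]$, formula (4) becomes
$$G_s=\max\big\{y\max_iR_i,\ \ y(R_1+R_2)-\kappa+\Delta(\sigma_s)\big\}.\tag{7}$$

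A stream is called *heavy* if $\kappa\le y\min_iR_i$, so that the second term in (7) always prevails. This holds on sufficiently long links, where $\kappa\le c^3C^2/(4\tau)$. Section 6 gives an example on a short link.

**Theorem 3.** *(a) For any number of streams and any $C$, some optimal offset is also optimal for one stream taken alone. It is found among at most two values per stream. These are given by $\sigma_s=0$ for a heavy stream, and by the two roots of $K(U-C+\sigma_s)=y\min_iR_i$ otherwise.*

*(b) Let there be two streams, where $+$ meets light 1 first and $-$ meets light 2 first. Let both be heavy for all $C\in[C_{\min},C_{\max}]$. Put*
$$P(C)=\frac{U_++U_-+R_1+R_2}{C},\qquad \sigma=C\,(\lceil P\rceil-P),$$
$$\Psi_0(C)=\sum_\pm w_\pm\big(y_\pm(R_1+R_2)-\kappa_\pm\big)+\mu_1R_1+\mu_2R_2 .$$
*Then*
$$\min_F\Psi(C,F)=\Psi_0(C)+\min\{w_+\Delta_+(\sigma),\ w_-\Delta_-(\sigma)\}.\tag{8}$$
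*The minimum is attained at $F=R_1+U_+$ if $w_-\Delta_-(\sigma)\le w_+\Delta_+(\sigma)$, and at $F=-R_2-U_-$ otherwise.*

*(c) In the setting of (b), the function $P$ is strictly decreasing. Call $C\in[C_{\min},C_{\max}]$ resonant if $P(C)$ is an integer. An optimal cycle time is found among $C_{\min}$, $C_{\max}$, and the smallest and largest resonant cycles, if these exist.*

*Proof.* (a) By (7), each $G_s$ is minimal at its listed offsets and concave on each arc of $\mathbb R/C\mathbb Z$ between them. So $\Psi$ is concave between consecutive offsets of the combined list, and it is minimal at one of them.

(b) Here $\Psi=\Psi_0+w_+\Delta_+(\sigma_+)+w_-\Delta_-(\sigma_-)$, and $\sigma_++\sigma_-\equiv\sigma\pmod C$. By (a), it suffices to compare $(\sigma_+,\sigma_-)=(0,\sigma)$ with $(\sigma,0)$.

(c) By (6), $U/C$ is strictly decreasing, and so is $R_i/C$. Hence $P$ is strictly decreasing, and there are finitely many resonant cycles.

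Take a minimizer of $\Psi$ with the largest $C$, and with one of the two offsets from (b). Suppose that this $C$ is neither an endpoint nor resonant. By symmetry, let $\sigma_+=0$ and $0<\sigma_-<C$. Near this point,
$$\Psi=\text{(affine function of }C)+w_+\max\{-K_+(T_+),\,-K_+(T_++C)\}-w_-K_-(T_-).$$
Here $T_\pm$ are affine functions of $(C,F)$, and $T_+=U_+-C$ at the point.

Replace the three concave terms $-K$ by their tangent planes. This gives a function $\tilde\Psi\ge\Psi$, with equality at the point. The two planes inside the maximum have different slopes in $F$, because $K'(U-C)<0<K'(U)$. They therefore agree along a line through the point on which $C$ varies.

On that line $\tilde\Psi$ is affine and has a local minimum at the point, so it is constant. Thus $\Psi=J^*$ on the line near the point. This contradicts the maximality of $C$.

So the optimal $C$ is an endpoint or is resonant. At a resonant cycle, (8) equals $\Psi_0(C)$. The length of $\{K\le h\}$ is a concave increasing function of $h$, and $\kappa$ is its inverse. Hence $\kappa$ is convex and $\Psi_0$ is concave. Among resonant cycles, $\Psi_0$ is therefore smallest at the first or the last. ∎

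If $\eta_1=\eta_2=0$, as in [2], then $\Psi_0$ is decreasing. When a resonant cycle exists, only the largest one and $C_{\max}$ need then be compared.

### 5.3 Newell's conjecture

**Theorem 4.** *Fix $C$, and let two opposite heavy streams have equal $\tau$ and equal weights, with $y_+<y_-$. There is a threshold $\sigma_0\in[0,C]$ with the following property. For $0<\sigma<C$, the offset favouring the lighter stream $+$ is strictly better than the other exactly when $\sigma>\sigma_0$.*

*(a) If $c_+^2C\le y_+\tau$, then $\sigma_0=0$, and Newell's rule always holds.*

*(b) If $c_-^2C\ge y_-\tau$, then $\sigma_0>0$, and for small $\sigma>0$ it is strictly better to favour the heavier stream.*

*Proof.* By (8), the lighter stream is strictly favoured when $h=\Delta_+-\Delta_-$ is positive at $\sigma$.

Put $\Lambda(T)=(T-\tau)^2/T$ for $T\ge\tau$, and $\Lambda(T)=0$ otherwise. Then $K_\pm(T)=\Lambda(T)-y_\pm T+\text{const}$. The numbers $T_\pm=U_\pm-C$ solve $\Lambda(T+C)-\Lambda(T)=y_\pm C$. The left side is nondecreasing in $T$, so $T_+<T_-$.

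The function $h$ is $C^1$, it vanishes at $0$ and $C$, and almost everywhere
$$h''(\sigma)=\Lambda''(T_-+\sigma)-\Lambda''(T_++\sigma).$$
Here $\Lambda''$ is zero below $\tau$ and equals the decreasing function $2\tau^2/T^3$ above $\tau$. With $p=\max\{0,\tau-T_+\}<C$, it follows that $h$ is convex on $[0,p]$ and strictly concave on $[p,C]$. Such a function, once positive, stays positive until $C$. This gives $\sigma_0$.

In case (a), $T_+\ge\tau$. Then $p=0$, and $h>0$ on $(0,C)$. In case (b), both $T_\pm\le\tau$, so $h'(0)=y_+-y_-<0$. ∎

### 5.4 More junctions

**Corollary.** *Let $N$ lights, numbered along a stream, have a common cycle $C$ and reds $r_m$. Let the hypotheses of Theorem 1 hold on every link. Let $\kappa_m$ be the value of $\kappa$ for the link from light $m$ to light $m+1$, with $\kappa_0=\kappa_N=0$. Suppose that $\kappa_{m-1}+\kappa_m\le yr_m$ for all $m$. Then the conclusion of Theorem 1 holds with*
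$$G=y\sum_{m=1}^N r_m-\sum_{m=1}^{N-1}K_m,$$
*where $K_m\le\kappa_m$ is the value of $\min_{\mathcal T}K$ for link $m$. If this applies to both directions, the optimal offsets are given link by link by Theorems 3(b) and 4.*

*Proof.* Since $K_m\le yr_{m+1}$, the third case in the proof of part (a) of the Lemma does not occur. The paths constructed there can be chained through all the lights and repeated in every cycle. Part (b) of the Lemma then gives the lower bound.

For the upper bound, put $\pi_m=y\sum_{i\le m}r_i-\sum_{i<m}K_i$, so that $yr_m\le\pi_m\le G$. We claim that the gain up to the end $t''$ of a visit to light $m$ is at most $\pi_m-y(e-t'')$. For the first visit this follows from (5). The induction step uses (5) and depends on the light $j$ visited before.

- If $j=m-1$, the estimate in the proof of Theorem 1 applies.
- If $j<m-1$, the hypothesis gives $\pi_j+yr_m\le\pi_m$.
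- If $j>m$, the backward passage costs at least $y\sum_{i=m}^jr_i\ge\pi_j-\pi_m+yr_m$.

Finally, each $K_m$ depends only on the offset of link $m$, and these offsets are independent variables. ∎

## 6 Inferences for traffic engineering

**Example.** Take $\tau=24$ s, which is 300 m at 45 km/h. Take $C=60$ s, $y_+=9/25$, $y_-=5/12$ and equal weights. Formula (6) gives $U_+=60$ s and $U_-=64$ s. Then $\kappa_+/y_+\approx26.7$ s and $\kappa_-/y_-\approx23.2$ s. Both streams are heavy, and A1 and A2 hold, in the two cases below.

| $R_1=R_2$ | $\sigma$ | $\Delta_+(\sigma)$ | $\Delta_-(\sigma)$ | Favoured stream | Optimal offset |
|---|---|---|---|---|---|
| 27 s | 2 s | 0.72 | 0.83 | heavier | 29 s |
| 30 s | 56 s | 1.87 | 1.73 | lighter | 30 s |

Both alternatives of Theorem 4 therefore occur on the same street. In the first case the delays per vehicle are 29.3 s and 30.8 s. With the same reds and incommensurate cycles, (4) gives 54 s in each direction.

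**Conclusions.** Under the assumptions of Sections 2 and 3, the following holds.

1. Both lights should use one cycle time and the shortest permitted reds.
2. With constant demands and two streams, varying the cycles within a factor of two brings no benefit.
3. The offset should be ideal for one stream. On links which are long for both heavy streams, $\Delta(\sigma)=c^2\sigma(C-\sigma)/(U-C+\sigma)$. The favoured stream is then the one with the larger value of $wc^2/(U-C+\sigma)$.
4. The six problems differ only in their weights. If one lane is poorly ventilated, its larger residence time can make the concentration criterion favour a different direction than the travel time criterion.

The plan $u^*$ is exactly optimal in the limit of long exit roads, and optimal within $B/L$ for exit roads of length $L$. This bound is not informative for a count restricted to the canyon itself. That case, time-dependent demands, and the coupling to the compressible gas equations remain for future work.
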